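# A short proof that stratified categories of classes interpret New Foundations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbow's main theorem on stratified categories of classes says that they interpret New Foundations, classically or intuitionistically, with or without atoms. We give a half-page proof: the interpreting structure is isomorphic to an evident model of type theory. The original proof uses a compatibility condition that is not among the stated axioms. We show that what is needed from this condition is automatic when the power-object functor acts by direct images. We also show that the theorem is false if that action is left arbitrary.

## 1. Background and contribution

Gorbow [G, Theorem 7.20] defines a structure 𝒰 in any stratified category of classes and argues that it satisfies the corresponding version of NF. He deduces that the set, class and categorical theories are equiconsistent. He also obtains Crabbé's theorem [C], that NF is equiconsistent with NFU + (|V| = |𝒫V|), and its intuitionistic analogue.

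This argument, also presented in his thesis [G′], is the only previous proof I know. Forster, Lewicki and Vidrine [FLV] study a different axiomatization, in which the singleton functor is a full embedding. Holmes and Wilshaw [HW] have proved NF consistent. That does not give the interpretation theorem, and we do not use it.

Gorbow's proof is syntactic. It introduces auxiliary signatures, proves conversion lemmas for products, terms and relations, and translates each stratified formula twice [G, 7.9–7.19]. We instead apply the functors Tᵏ to one finite diagram and observe that two structures are isomorphic. None of that machinery is needed. Shifting types is a classical idea, found in Specker's work [S], and it also underlies Gorbow's translations. The simplification comes from shifting the structure rather than the formulas.

There is also a point to repair. The definition in [G] provides a functor P, whose values are power objects, and a natural isomorphism μ: PT ≅ TP. It does not specify P on arrows. The proof of [G, Proposition 7.18] then asserts, from naturality alone, that μ respects membership.

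The new contributions are these:

- §3 gives the short proof. It covers every category in which the assertion about μ holds. By §5, it covers **every category in which the conclusion of the theorem holds**.
- §4 removes the need for that assertion when P is the usual covariant power-object functor. Any natural μ will then do.
- The appendix gives a counterexample when P is arbitrary on arrows and μ is unrestricted. So one of these readings, or a substitute, is unavoidable.

Section 6 recovers the equiconsistency results. No result of [G] is used anywhere.

## 2. Definitions and statement

### The set theories

The language has membership ε, a sethood predicate S and a pairing function ⟨–,–⟩. A formula is *stratified* if its terms can be assigned natural-number types so that:

- the two sides of an equation have the same type;
- a pair has the same type as its components;
- in x ε y, the type of y is one more than that of x.

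The intuitionistic theory INFU says that pairing is injective, that anything with a member is a set, and that sets with the same members are equal. It also has the comprehension axioms

$$\exists x\,\big(Sx\wedge\forall z\,(z\mathrel\varepsilon x\leftrightarrow\varphi)\big)$$

for stratified φ, with parameters, in which x is not free. INF adds ∀x Sx. The classical versions are NFU and NF.

### The categories

A *stratified category of classes* [G, Definition 6.1] consists of:

1. a Heyting category **M** and a Heyting subcategory **N** whose inclusion reflects isomorphisms;
2. an object U of **N** into which every object of **N** has a mono in **N**;
3. an endofunctor T of **M** that restricts to **N**, and a natural isomorphism ι: id → T on **M**;
4. an endofunctor P of **N** and, for each A in **N**, a jointly monic span
$$\mathcal E_A:\qquad TA\longleftarrow E_A\longrightarrow PA$$
which is a power object of TA in **N**;
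5. a natural isomorphism μ: PT → TP on **N**.

Item 4 means that every subobject of TA × B in **N** is the pullback of $E_A$ along id × χ for a unique χ: B → PA in **N**. We say that χ *classifies* the subobject. The components of ι need not lie in **N**.

We reason in the internal logic of **M**, using only these general facts [J, A1.4 and D1]:

- Intuitionistic logic is sound, and so is classical logic in the Boolean case.
- Isomorphic structures satisfy the same sentences.
- An arrow is invertible if and only if it is internally bijective.
- Heyting functors preserve the interpretation of formulas.

By the last fact, an **N**-*formula*, meaning one built from objects, arrows and subobjects of **N**, defines a subobject in **N**.

For a: A and X: PA, write a ∈ X for $E_A(\iota a,X)$. *Extensionality* holds for this relation. Indeed, the pairs with the same members form the subobject of PA × PA defined by the **N**-formula $\forall t\,(E_A(t,X)\leftrightarrow E_A(t,Y))$. Its two projections classify the same relation, so they are equal.

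Choose monos s: PU → U and p: U × U → U in **N**. Gorbow's structure 𝒰 has carrier U, pairing p, sethood given by s, and

$$x\mathrel\varepsilon y\iff\exists Y{:}PU\ (y=sY\wedge x\in Y).$$

### The comparison map

The span $T\mathcal E_A$ lies in **N**. It is jointly monic because it is isomorphic in **M** to $\mathcal E_A$. Let

$$c_A:TPA\longrightarrow PTA$$

classify it. Naturality of ι gives

$$\iota a\in c_A(\iota Y)\iff a\in Y.\tag{1}$$

By extensionality, $c_A$ is injective. It is therefore invertible in **N** as soon as it is internally surjective in **M**.

We say that **T preserves power objects** if every $c_A$ is invertible. We say that **μ respects membership** if id × $\mu_A$ carries the relation $\mathcal E_{TA}$ onto $T\mathcal E_A$ for every A. This is the square asserted in the proof of [G, Proposition 7.18], with k = 1. It says that $c_A\mu_A=\mathrm{id}$, so it implies at once that T preserves power objects.

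**Theorem.** *Let (**M**, **N**) be a stratified category of classes.*

*(a) If T preserves power objects, in particular if μ respects membership, then 𝒰 satisfies INFU, and NFU in the Boolean case. If also U ≅ PU in **N** and s is chosen invertible, then 𝒰 satisfies INF, and NF in the Boolean case.*

*(b) If P acts on arrows by direct image, then T preserves power objects, whatever μ is.*

*(c) If 𝒰 satisfies INFU, then T preserves power objects.*

## 3. The short proof: part (a)

The pairing axiom holds because p is monic. The sethood axiom holds by definition, and extensionality was checked above. If s is invertible, everything is a set. Only comprehension remains.

The structure 𝒰 is determined by the identification $\iota_U:U\cong TU$ and the following diagram in **N**:

$$\mathcal D:\qquad TU\longleftarrow E_U\longrightarrow PU\xrightarrow{\ s\ }U\xleftarrow{\ \pi_1,\ \pi_2,\ p\ }U\times U.$$

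Put $\iota^k_A=\iota_{T^{k-1}A}\circ\dots\circ\iota_A$. By naturality, $\iota^k$ is an isomorphism of diagrams $\mathcal D\cong T^k\mathcal D$ in **M**. In particular, $T^ks$ is monic, and $(T^k\pi_1,T^k\pi_2)$ is invertible in **M**, hence in **N**.

Thus $T^k\mathcal D$ gives a predicate $S_k$ and a pairing function on $U_k=T^kU$, and a relation $\varepsilon_k$ between $U_{k+1}$ and $U_k$. Together these form a many-sorted structure **in N**:

$$\mathcal T:\qquad\cdots\quad U_3\ \ \varepsilon_2\ \ U_2\ \ \varepsilon_1\ \ U_1\ \ \varepsilon_0\ \ U_0 .$$

**𝒯 satisfies comprehension for all its formulas.** By hypothesis, $T\mathcal E_A\cong\mathcal E_{TA}$ in **N**. By induction, $T^k\mathcal E_U\cong\mathcal E_{T^kU}$, so $T^k\mathcal E_U$ is a power object of $U_{k+1}$. A formula $\varphi(z,\vec y)$ of 𝒯 with $z:U_{k+1}$ defines a subobject in **N**. It therefore has a classifying arrow χ into $T^kPU$. Then $x=(T^ks)(\chi(\vec y))$ satisfies

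$$S_kx\wedge\forall z\,(z\mathrel{\varepsilon_k}x\leftrightarrow\varphi).$$

**𝒯 is isomorphic in M to a many-sorted copy of 𝒰.** Let 𝒰* have the same signature as 𝒯, with every sort interpreted as U and every symbol interpreted as in 𝒰. The isomorphism $\mathcal D\cong T^k\mathcal D$ and the identity $\iota^{k+1}_U=\iota^k_{TU}\circ\iota_U$ say exactly that the maps $\iota^k_U:U\to U_k$ form an isomorphism 𝒰* ≅ 𝒯.

Hence 𝒰* satisfies every well-sorted comprehension axiom. Equivalently, 𝒰 satisfies these axioms with the sorts erased. Every stratified comprehension axiom arises in this way: choose n greater than all the types, and give a term of type i the sort n − i. ∎

This completes the replacement for Gorbow's proof. The next two sections concern the step that his proof leaves unjustified.

## 4. Any natural μ suffices: part (b)

By the power-object property, the set

$$\{a:\psi(\iota a,\vec y)\}\ :\ PA\tag{2}$$

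exists for every **N**-formula ψ, and it is given by an **N**-arrow applied to $\vec y$. This provides full subsets and intersections. Since ιf = (Tf)ι, it also provides images f[X] and preimages f⁻¹[X] along **N**-arrows. It provides singletons too, with {a} given by an **N**-arrow applied to ιa. Inclusion and inhabitedness are expressed by **N**-formulas.

The hypothesis of (b) is that Pf(X) = f[X]. Put m = ι⁻¹μ: PTA → PA. These maps are bijections, and naturality says that

$$m\big((Tf)[X]\big)=f[mX]\qquad\text{for }f\text{ in }\mathbf N.\tag{3}$$

We show that m is induced by a bijection on elements. All the reasoning is intuitionistic.

**Step 1: X is inhabited if and only if mX is.** Let F: 1 → PT1 name the full subset of T1. By (1), mF is inhabited exactly when cμF is. The latter statement is an **N**-sentence, so its truth value is a mono i: J → 1 in **N**.

Writing J also for the full subset of J, we have mF = i[J]. By (3), F = (Ti)[m⁻¹J]. Since F is inhabited, so is TJ, and hence so is J. Thus mF is the full subset of 1. For the arrow !: A → 1, we now get

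$$X\text{ inhabited}\iff(T!)[X]=F\iff{!}[mX]=mF\iff mX\text{ inhabited}.$$

**Step 2: for inhabited X and Y, we have Y ⊆ X if and only if mY ⊆ mX.** Form the object

$$K=\{(u,v,w):A^3\mid w=u\vee w=v\}$$

of **N**, with projections $q_1,q_2,q_3$. For inhabited X, Y: PA,

$$Y\subseteq X\iff\exists Z{:}PK\ \big(q_1[Z]=X\wedge q_2[Z]=X\wedge q_3[Z]=Y\big).\tag{4}$$

From right to left this is immediate from the definition of K. From left to right, take $Z=q_1^{-1}[X]\cap q_2^{-1}[X]\cap q_3^{-1}[Y]$. It has the required images because it contains (x,y,y) and (y,x,y) whenever x ∈ X and y ∈ Y.

By ι, the object TK with the arrows $Tq_i$ is the corresponding object of triples for TA. So (4) holds for it as well. By (3) and bijectivity, m preserves and reflects the right side of (4). With Step 1, this proves the claim.

**Step 3: c is surjective.** Singletons are exactly the minimal inhabited sets. Steps 1 and 2 therefore give a bijection σ: TA → A in **M** such that

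$$m\{t\}=\{\sigma t\},\qquad t\in X\iff\sigma t\in mX.$$

Given X: PTA, use (2) to form

$$X'=\{t:c\mu\{t\}\subseteq X\}\ :\ PTA.$$

This is legitimate because cμ is an **N**-arrow. By (1), cμ{t} = {ισt}. Hence

$$\sigma t\in mX'\iff t\in X'\iff\iota\sigma t\in X.$$

Since σ is surjective, (1) and extensionality give X = c(ιmX′). ∎

## 5. The hypothesis is necessary: part (c)

Suppose 𝒰 satisfies INFU, and let A be an object of **N**. Choose a mono i: A → U in **N**. By (2), there is an **N**-arrow g: TA → U with g(ιa) = s{ia}.

Let X: PTA. The image g[X] exists by (2), whatever the action of P on arrows. By stratified comprehension, the set s(g[X]) has a union sZ in 𝒰. Thus

$$x\in Z\iff\exists a\,(\iota a\in X\wedge x=ia).$$

Put Y = i⁻¹[Z]. Then a ∈ Y if and only if ιa ∈ X, so X = c(ιY) by (1). Hence $c_A$ is surjective. ∎

## 6. Equiconsistency

For completeness we include the two converse constructions. They are due to Wang [W] and Gorbow, and no novelty is claimed for them.

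In the class theory (I)ML(U), the sets and atoms satisfy (I)NF(U). Classes are extensional collections of sets and atoms, with comprehension for all formulas. The sets are exactly the classes that occur among the sets and atoms.

We read the categorical theories with P acting by direct image, or with μ respecting membership. As always, their consistency refers to nondegenerate categories, those with 0 ≇ 1.

**Corollary.** *In each of the four versions, the class theory interprets the categorical theory, the categorical theory interprets the set theory, and all three are equiconsistent. Moreover, (I)NF is equiconsistent with (I)NFU + (|V| = |𝒫V|).*

*Proof.* **From categories to sets.** This is the Theorem. Its proof is constructive and uses only finitely many sorts for each axiom, so it gives a derivation of each interpreted axiom in the first-order categorical theory.

**From sets to classes.** Given a model on V, glue V to its external power set 𝒫(V) by identifying each set of the model with its extension. By extensionality, both pieces embed, and they meet exactly in the sets of the model. Take V as the sets and atoms and 𝒫(V) as the classes, with actual membership. By the sethood axiom, this extends the old membership. Class extensionality and comprehension hold because the classes are all the subsets of V.

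This construction is valid in any topos. It therefore applies to Kripke models, and completeness gives relative consistency in both logics.

**From classes to categories.** Let **M** consist of classes and class functions, and **N** of sets and functions whose graphs are sets. In both, the Heyting structure is given by the usual constructions

$$\{\varnothing\},\quad\{\langle a,b\rangle:fa=gb\},\quad\varnothing,\quad X\cup Y,\quad f[X],\quad\{b:\forall a\,(fa=b\to a\in X)\},$$

with variables restricted to the relevant domains. These definitions are stratified, with elements of type 0 and parameters of type 1. So are the graphs of identities, composites, projections, pairings and inverses. Hence **N** is a Heyting subcategory whose inclusion reflects isomorphisms. Both categories are Boolean in the classical case.

Let U = V, let P be the power set with direct images, and put

$$TA=\{\{a\}:a\in A\},\qquad Tf\{a\}=\{fa\},\qquad\iota a=\{a\},$$

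$$E_A=\{\langle\{a\},X\rangle:a\in X\subseteq A\},\qquad\mu X=\{\textstyle\bigcup X\}.$$

A set R ⊆ TA × B is classified uniquely by χ(b) = {a : ⟨{a},b⟩ ∈ R}. For set data, the graphs of Tf, Pf, μ and χ have stratified definitions with argument and value of equal type, so they are sets. The formulas show that ι and μ are natural bijections and that μ respects membership.

Finally, a set bijection between V and 𝒫V gives U ≅ PU in **N**. Running the three constructions from (I)NFU + (|V| = |𝒫V|) therefore yields (I)NF. The converse is immediate. ∎

## Appendix. The action of P cannot be arbitrary

Nothing above depends on this appendix. We work in ZFC.

**Proposition.** *There is a Boolean pair (**M**, **N**) satisfying items 1–5 of §2 literally, in which 𝒰 fails to satisfy NFU for every choice of s and p.*

We modify the familiar construction of models of NFU from an automorphism, which goes back to Jensen [Je] and Boffa, by inserting an ultrapower.

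**Two functors on sets.** Fix a nonprincipal ultrafilter u on ω. Let $DX=X^\omega/u$, with diagonal embedding $\eta_X$. We use these standard facts [CK, Chapters 4 and 6]:

- D preserves finite limits, images and finite unions.
- $\eta_X$ is bijective for finite X, and $|DX|=|X|^{\aleph_0}$ for infinite X.
- No ultraproduct over u is countably infinite.

Let LX be the colimit of the ω-chain

$$X\xrightarrow{\eta_X}DX\xrightarrow{\eta_{DX}}D^2X\longrightarrow\cdots.$$

The functor L is faithful and preserves finite limits, images and finite unions. We have |LX| = |DX|. Dropping the first term of the chain gives a natural isomorphism LD ≅ L.

Let RX be the colimit of the usual fixed-point chain of length ω₁,

$$X\xrightarrow{\eta_X}DX\xrightarrow{D\eta_X}D^2X\longrightarrow\cdots.$$

Here $R_{\alpha+1}=DR_\alpha$, and we take colimits at limit stages. The connecting injections satisfy $r_{\alpha+1,\beta+1}=Dr_{\alpha\beta}$. For a limit λ, the map $r_{\lambda,\lambda+1}$ is induced by the maps $Dr_{\alpha\lambda}$.

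Every ω-sequence in RX lies in a single stage, so DR ≅ R naturally. If X is a power set, then it is finite or satisfies $|X|^{\aleph_0}=|X|\ge\aleph_1$. In either case |RX| = |X|.

Let 𝒫 be the covariant power-set functor and put G = R𝒫L. Then

$$GD\cong G\cong DG\ \text{ naturally},\qquad|GX|=|\mathcal P(DX)|.\tag{5}$$

**The category N.** By reflection and the Ehrenfeucht–Mostowski theorem [CK, §3.3], take a model W of a finite fragment of ZFC sufficient for these facts, with an automorphism j as follows. It fixes a nonprincipal ultrafilter u on the ω of W, and jκ < κ for some uncountable strong limit cardinal κ of W. To obtain it, name u by a constant and shift a ℤ-indexed sequence of indiscernible strong limit cardinals in its Skolem hull.

Compute D, L and G in W. They commute with j because they are definable from u.

Let **N** be the Boolean category of the sets of W of size at most κ in W, with the functions of W. Put

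$$U=\kappa,\qquad T=Dj,\qquad P=Gj.$$

Since κ is a strong limit above jκ, the sets TA, PA and 𝒫(TA) all lie in **N**. For each A, use (5) to choose a bijection PA ≅ 𝒫(TA) in W. Transporting membership along it makes PA a power object of TA. Also by (5), there is a natural isomorphism in **N**

$$PT=GDj^2\cong DGj^2=TP.$$

**The category M.** Define H: **N** → **Set** by HA = {x ∈ W : W ⊨ x ∈ LA}. This functor preserves finite limits, images and finite unions, hence all the Boolean structure. It is faithful, so it reflects monos and epis. It therefore reflects isomorphisms, since a monic epi in **N** is a bijection.

The automorphism j and the isomorphism L ≅ LD give natural bijections

$$\iota_A:HA\cong HjA\cong HDjA=HTA.$$

Replace the values of H by distinct isomorphic copies, and so regard **N** as a subcategory of **M** = **Set**. For X outside **N**, put TX = X and $\iota_X=\mathrm{id}$. For any arrow f: X → Y of **M**, put $Tf=\iota_Yf\iota_X^{-1}$. By naturality, this extends T on **N**. Items 1–5 now hold.

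**Failure of comprehension.** Take A infinite in W, and argue in W. The span $j\mathcal E_A$ is a power object of the infinite set X = jTA, and $T\mathcal E_A$ is its ultrapower. So the subsets of T²A = DX named by elements of TPA are the ultraproducts of subsets of X. None of them is countably infinite, whereas PTA names every subset of DX. Thus $c_A$ is not invertible. By part (c) of the Theorem, 𝒰 does not satisfy NFU. ∎

The proposition concerns the structure 𝒰 of Gorbow's theorem. We make no claim about other interpretations in categories with such an exotic P.

## References

[C] M. Crabbé, On the set of atoms, *Logic Journal of the IGPL* 8 (2000).

[CK] C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.

[FLV] T. Forster, A. Lewicki and A. Vidrine, Category theory with stratified set theory, arXiv:1911.04704.

[G] P. Gorbow, Categorical New Foundations, arXiv:1705.05021. Numbering and comments refer to the version with this title.

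[G′] P. Gorbow, *Self-similarity in the Foundations*, thesis, arXiv:1806.11310.

[HW] M. R. Holmes and S. Wilshaw, NF is consistent, arXiv:1503.01406.

[J] P. T. Johnstone, *Sketches of an Elephant*, Oxford University Press, 2002.

[Je] R. B. Jensen, On the consistency of a slight (?) modification of Quine's New Foundations, *Synthese* 19 (1969), 250–263.

[S] E. Specker, Typical ambiguity, in *Logic, Methodology and Philosophy of Science*, Stanford University Press, 1962, 116–124.

[W] H. Wang, A formal system of logic, *Journal of Symbolic Logic* 15 (1950), 25–32.
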